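\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Phase separation with L\'evy diffusion]{On the uniqueness of solutions of a phase separation system with L\'evy diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
\[Lu=uv^2,\quad Lv=vu^2,\quad u,v>0\ \text{ in }\R,\]
where $L$ is any symmetric L\'evy operator with a nonincreasing kernel and a symbol satisfying weak lower scaling. Under a growth condition, which is automatic for kernels with heavy tails, we prove that the solutions form exactly one family with one parameter, up to translation and exchange of the components. They are monotone, symmetric and nondegenerate. This extends the uniqueness theorem of Wang and Wei for the fractional Laplacian with $s>1/4$. The proof uses a maximum principle for the Hamiltonian and a rigidity property of the Wiener--Hopf factorization. It needs no extension problem and no scale invariance.
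\end{abstract}

\maketitle

\section{Introduction and main results}

This paper classifies the solutions of the nonlocal elliptic system
\begin{equation}\label{sys}
Lu=uv^2,\quad Lv=vu^2,\quad u,v>0\ \text{ in }\R,
\end{equation}
where $L$ is a symmetric L\'evy operator,
\[Lw(x)=\sigma w''(x)+\int_0^\infty\big(w(x+z)+w(x-z)-2w(x)\big)K(z)\,dz.\]
Here $\sigma\ge0$, and $K\ge0$ is even with $\int\min\{1,z^2\}K(z)\,dz<\infty$.

System \eqref{sys} describes the transition layer between two strongly competing densities. The following results are known.

\medskip\noindent
(1) For $L=\partial_x^2$, Berestycki, Lin, Wei and Zhao \cite{BLWZ} constructed a monotone symmetric solution and proved that it is nondegenerate. Berestycki, Terracini, Wang and Wei \cite{BTWW} proved its uniqueness up to the invariances of the system.

\noindent
(2) For $L=-(-\Delta)^s$, the system arises as a blow up limit in the work of Terracini, Verzini and Zilio \cite{TVZ}. Wang and Wei \cite{WW} proved uniqueness on the line, up to translation and scaling, when $1/4<s<1$.

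\noindent
(3) For the same operator in $\R^n$, solutions grow at most polynomially \cite{WW}. Terracini and Vita \cite{TV} showed that the growth rate is at most $2s$, and that rates arbitrarily close to $2s$ occur in the plane.

\medskip
The proof in \cite{WW} depends on the Caffarelli--Silvestre extension \cite{CS} and on scale invariance, through the Almgren and Alt--Caffarelli--Friedman formulas. Scale invariance is already lost for a sum of two fractional Laplacians, and a general kernel has no such extension. We consider two questions:

\medskip\noindent
(a) does uniqueness hold for general L\'evy diffusions?

\noindent
(b) is a restriction on the growth of the solutions needed?

\medskip
Let $\psi(\xi)=\sigma\xi^2+2\int_0^\infty(1-\cos\xi z)K(z)\,dz$ be the symbol of $-L$. Our standing assumptions are that $\psi\not\equiv0$,
\begin{equation}\label{K1}
K\text{ is nonincreasing on }(0,\infty),
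\end{equation}
and, for some $c_0>0$ and $\alpha\in(0,2)$,
\begin{equation}\label{K2}
\psi(\lambda\xi)\ge c_0\lambda^\alpha\psi(\xi)\quad\text{for all }\lambda\ge1,\ \xi>0.
\end{equation}
This is the class of unimodal operators with weak lower scaling, see \cite{BGR}. The kernel may be discontinuous or compactly supported. The class contains $-(-\Delta)^s$ for every $s\in(0,1)$, every nonincreasing kernel comparable to $|z|^{-1-2s}$, and all finite sums of these operators and $\partial_x^2$. It also contains the relativistic, tempered and truncated fractional Laplacians.

We use the following notation. A function $w\ge0$ is \emph{admissible} if $w\in C^2(\R)$ and $\int_{|z|>1}w(x+z)K(z)\,dz<\infty$ for every $x$. By \eqref{K1} this integral converges locally uniformly, so $Lw$ is continuous. A \emph{solution} is a pair of admissible functions satisfying \eqref{sys}. The model for the behavior at infinity is the renewal function $V$ of $L$, recalled in the appendix. It vanishes on $(-\infty,0]$, is $L$-harmonic on $(0,\infty)$, and satisfies $V(r)\asymp\psi(1/r)^{-1/2}$. For the fractional Laplacian it is a multiple of $x_+^s$. We set
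\[W(x)=1+V(|x|).\]
Our growth condition allows almost one full power more than $W$:
\begin{equation}\label{G}
u(x)+v(x)=o\big(|x|W(x)\big)\quad\text{as }|x|\to\infty.
\end{equation}

The first theorem answers question (a).

\begin{thm}\label{main}
Assume \eqref{K1} and \eqref{K2}.
\begin{enumerate}
\item[(i)] For every $a>0$ there is a solution $(u_a,v_a)$ of \eqref{sys} such that
\[v_a(x)=u_a(-x),\qquad u_a'>0,\qquad \lim_{x\to+\infty}\frac{u_a(x)}{V(x)}=a,\]
and $u_a\le CW^{-3}$ on $(-\infty,0]$.
\item[(ii)] Let $(u,v)$ be any solution satisfying \eqref{G}. After exchanging $u$ and $v$ if necessary, $(u,v)=(u_a,v_a)(\cdot-T)$ for exactly one $a>0$ and one $T\in\R$.
\item[(iii)] The $C^2$ solutions of the linearized system
\[L\phi_1=v_a^2\phi_1+2u_av_a\phi_2,\qquad L\phi_2=u_a^2\phi_2+2u_av_a\phi_1\]
with $|\phi_1|+|\phi_2|=o(W)$ are exactly the multiples of $(u_a',v_a')$.
\end{enumerate}
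\end{thm}

The second theorem concerns question (b).

\begin{thm}\label{main2}
Assume \eqref{K1} and \eqref{K2}.
\begin{enumerate}
\item[(i)] If $K(r)\ge c\,r^{-1}\psi(1/r)$ for $r\ge1$ and some $c>0$, then every solution satisfies \eqref{G}. This applies whenever $K(r)\asymp r^{-1-2s}$ for large $r$, with $0<s<1$.
\item[(ii)] If $\int_1^\infty z^kK(z)\,dz<\infty$ for every $k$, then every solution of polynomial growth satisfies \eqref{G}.
\item[(iii)] For $\sigma=1$ and $K=\one_{[-1,1]}$ there is a solution with $u=v$. Thus \eqref{G} cannot be omitted from Theorem \ref{main}.
\end{enumerate}
\end{thm}

For the fractional Laplacian, the scaling $u\mapsto\lambda^su(\lambda\,\cdot)$ multiplies $a$ by $\lambda^{2s}$. Hence we obtain the following special case.

\begin{coro}
For $L=-(-\Delta)^s$ and every $s\in(0,1)$, system \eqref{sys} has exactly one solution up to scaling, translation and exchange of the components.
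\end{coro}

The corollary concerns the nonlocal system itself. The extension problem in the half plane has further positive solutions, such as $u=v=1+y^{2s}/(2s)$, which are not the Poisson extensions of their traces. We do not know whether \eqref{K1} or \eqref{K2} can be removed, or whether polynomial growth implies \eqref{G} for the kernels not covered by Theorem \ref{main2}.

\medskip
We now relate the method to earlier work. Uniqueness proofs for fractional equations often pass through the extension, as in Frank--Lenzmann \cite{FL}. For linear scalar equations without an extension, see Felipe-Navarro \cite{FN}. Like \cite{BTWW,WW}, we finish by sliding one solution over another. The main difficulty is to show first that a solution has only one interface, and here we use two tools.

The first is the Hamiltonian. Identities of this kind are known: see \cite{BLWZ} for the local system, Cabr\'e--Sire \cite{CSi} for fractional equations, and Bakker--Scheel \cite{BS} for convolution operators. We observe that for a nonincreasing kernel a modification of the Hamiltonian obeys a comparison principle. This gives the optimal upper bound and replaces the Almgren formula.

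The second is a variant of the Wiener--Hopf factorization in which the two half lines are replaced by a set and its complement. It is modelled on the splitting of a random walk in the theory of Sparre Andersen, see \cite[Chapters XII and XVIII]{Fe}. It replaces the Alt--Caffarelli--Friedman formula, and it shows that after blowing down each phase is an additive semigroup, hence a half line. The use of $V$ to build barriers follows \cite{BGR} and the works cited there.

\medskip
Section 2 contains the proof of Theorem \ref{main2}. Section 3 treats the Hamiltonian, and Section 4 the blow down analysis. In Section 5 we find the behavior of solutions at infinity, and in Section 6 we carry out the sliding argument. Section 7 constructs the solutions and completes the proof of Theorem \ref{main}. The appendix collects the facts about $L$ and its L\'evy process $X$, with densities $p_t$, that are used throughout.

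\section{A priori bounds and Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
By the hypothesis, \eqref{K1} and \eqref{Vpsi}, we have $K(r)\asymp r^{-1}V(r)^{-2}$ for $r\ge1$. Since $V$ is subadditive, $K(r)\le C\theta^3K(\theta r)$ for $\theta,r\ge1$. In particular $u$ is a tempered distribution.

Let $R\ge1$, $J=K\one_{|z|>R}$ and $\lambda=\int J\asymp V(R)^{-2}$. Write $Lu=L_0u+J*u-\lambda u$. Then $(\lambda-L_0)u\le J*u$. Let $G$ be the resolvent measure of $\lambda-L_0$. Since $L_0$ has a compactly supported kernel, $G$ has moments of all orders. We may therefore convolve with $G$ and obtain $u\le G*J*u$.

The jumps of $L_0$ are at most $R$, and its variance per unit time is at most $CR^2\lambda$ by \eqref{Vpsi}. So the probability measure $\lambda G$ has fourth moment at most $CR^4$. Moreover
\[J(y-z)\le C(1+|y|/R)^3K(R+|z|).\]
By dominated convergence,
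\[\sup_{|x|\le R}u\le CV(R)^2\int u(z)K(R+|z|)\,dz=o\big(V(R)^2\big).\]
The same holds for $v$. Since $V(R)\le CR$, this proves \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Now $V(r)\asymp r$ for large $r$, so it is enough to prove linear growth. Define $D>0$ and a probability measure $\mu$ by
\[D\mu=\sigma\delta_0+\Big(\int_{|y|}^\infty(z-|y|)K(z)\,dz\Big)dy.\]
Then $Lw=D(\mu*w)''$. Both $\mu$ and $\sup_{\tau\le t}|X_\tau|$ have moments of all orders, so the Feynman--Kac inequality \eqref{FK} holds for functions of polynomial growth.

The functions $\bar u=\mu*u$ and $\bar v=\mu*v$ are positive and strictly convex. After a reflection, $\bar u$ increases to infinity near $+\infty$. For $w=u,v$ we have $w\le p_1*w$ and $\int_x^{x+1}w\le C\int_{x-1}^{x+2}\bar w$. Since $p_1$ is unimodal, for every $k$
\begin{equation}\label{sup}
w(x)\le C\max_{|y-x|\le|x|^{1/4}}\bar w(y)+O(|x|^{-k})\quad\text{as }|x|\to\infty.
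\end{equation}

By polynomial growth, for every large $R$ there is $x_R\in[R,2R]$ such that
\[\bar u(x_R+2\sqrt R)\le2b,\qquad b:=\bar u(x_R-2\sqrt R).\]
Here $b\to\infty$ with $R$. By \eqref{sup}, $u\le C_1b$ for $|x-x_R|\le\frac32\sqrt R$. Using \eqref{heat}, fix $t_0$ such that $\|p_t-\mu*p_t\|_1\le1/(4C_1)$ for $t\ge t_0$. For $|x-x_R|\le\sqrt R$ and $t\in[t_0,t_0+1]$ we get
\[p_t*u(x)\ge p_t*\bar u(x)-b/4-o(1)\ge b/2.\]
Thus $\PP_x(u(X_t)>1)\ge c>0$, and \eqref{FK} with $q=u^2$ and time $t_0+1$ gives
\[v(x)\le(1-c/2)\max_{|y-x|\le R^{1/4}}v(y)+O(R^{-k}).\]
Iterating this about $R^{1/4}/2$ times, we find $v=O(R^{-k})$ for $|x-x_R|\le\sqrt R/2$ and every $k$. Hence $\bar v(x_R)=O(R^{-k})$.

By convexity $\bar v$ is decreasing, and by \eqref{sup} $v$ decays faster than every power at $+\infty$. So $D\bar u''=uv^2$ is integrable there, and \eqref{sup} gives $u=O(x)$. Since $\bar v\to\infty$ at $-\infty$, the same argument applies at the other end.
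\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(iii)]
Let $\phi(x)=3^{-x/2}\exp(3^x)$. As $x\to+\infty$,
\[L\phi(x)\sim\frac{\phi(x+1)}{3^{x+1}\log3}=\frac{\phi(x)^3}{3^{3/2}\log 3}.\]
Near $-\infty$ we have $\phi\ge1$ and $L\phi\le C\phi$. Hence $L\phi\le C_1^2\phi^3$ on $\R$ and $L\phi\ge c_1^2\phi^3$ on some interval $[x_1,\infty)$, with $0<c_1\le C_1$. Choose $M>\max_{[x_1-1,x_1+1]}\phi$. Then $c_1(\phi-M)^+\one_{x>x_1}$ and $C_1\phi$ are an ordered subsolution and supersolution of $Lu=u^3$. Monotone iteration on $(-N,N)$ and the limit $N\to\infty$ give a $C^2$ solution between them. It is positive by the strong maximum principle.
\end{proof}

\section{The Hamiltonian and a monotonicity formula}

Let $m=-dK$ on $(0,\infty)$. This is a nonnegative measure with $\int\min\{r,r^3\}\,dm<\infty$. Put $L_rw(x)=\int_{x-r}^{x+r}w-2rw(x)$, so that $L=\sigma\partial_x^2+\int L_r\,dm(r)$. Define
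\begin{align*}
\cH_r[w](x)&=\int_0^r\big(w(x+t)-w(x)\big)\big(w(x)-w(x+t-r)\big)\,dt,\\
\cP_r[w](x)&=\int_0^r\big(w(x)^2-w(x+t)w(x+t-r)\big)\,dt.
\end{align*}
Expanding and differentiating, we get
\begin{equation}\label{r}
\cH_r[w]=\cP_r[w]+wL_rw,\qquad \cP_r[w]'=-wL_rw',\qquad \cH_r[w]'=w'L_rw.
\end{equation}
Set
\[\cH[w]=\frac\sigma2w'^2+\int\cH_r[w]\,dm,\qquad
\cP[w]=\sigma\Big(\frac12w'^2-ww''\Big)+\int\cP_r[w]\,dm.\]
For admissible $w$, both take values in $[-\infty,\infty)$. Indeed, the integrands are $O(r^3)$ for small $r$, and for large $r$ only the term $-w(x+t)w(x+t-r)$ can fail to be integrable. By \eqref{r}, if $\cH[w]$ is finite at one point then it is finite everywhere, and
\begin{equation}\label{ham}
\cH[w]=\cP[w]+wLw,\qquad \cH[w]'=w'Lw.
\end{equation}
This is the case when $w$ vanishes near $-\infty$, because $\cH[w]=0$ there. In particular, the smooth version $h$ of $V$ in Lemma \ref{h} satisfies
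\begin{equation}\label{Hh}
\cH[h]=\cP[h]=1\quad\text{on }[1,\infty).
\end{equation}

Fix a convex $\Phi\in C^2([0,\infty))$ with $\Phi(t)=t^2$ on $[0,2]$ and $\Phi'\le5$. Let $\Phi_M(t)=M^2\Phi(t/M)$, so that $0\le\Phi_M(t)\le5Mt$.

\begin{lem}\label{chain}
If $w$ is admissible, $w(x)\le M$ and $Lw(x)\ge0$, then $\cH[w](x)\le L\Phi_M(w)(x)$. Moreover,
\begin{equation}\label{log}
L\log(1+h)\le-(1+h)^{-2}\quad\text{on }[1,\infty).
\end{equation}
\end{lem}

\begin{proof}
Let $w_0=w(x)$. For $\xi\ge0$, convexity gives
\[D(\xi):=\Phi_M(\xi)-\Phi_M(w_0)-\Phi_M'(w_0)(\xi-w_0)\ge\min\{|\xi-w_0|^2,M|\xi-w_0|\}.\]
If $\xi,\eta\geq0$ and $(\xi-w_0)(w_0-\eta)>0$, then one of $\xi,\eta$ lies in $[0,w_0]$, and so within distance $M$ of $w_0$. Hence $(\xi-w_0)(w_0-\eta)\le D(\xi)+D(\eta)$ in all cases. By Fubini's theorem,
\[\cH[w](x)\le2\sigma w'(x)^2+\int_\R D(w(x+z))K(z)\,dz=L\Phi_M(w)(x)-\Phi_M'(w_0)Lw(x).\]
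This proves the first claim. The same computation with
\[(\xi-1)(1-\eta)\le(\xi-1-\log\xi)+(\eta-1-\log\eta)\]
gives $\cH[w]\le wLw-w^2L\log w$ for $w=1+h$. Now \eqref{log} follows from \eqref{Hh}.
\end{proof}

The next lemma is the comparison principle for $\cP$.

\begin{lem}\label{modica}
Let $w=(w_1,w_2)$ be a pair of admissible functions which vanish near $-\infty$ and satisfy $|w|=o(xV(x))$ at $+\infty$. If $\ell=\limsup_{x\to+\infty}|w|/V$ belongs to $(0,\infty]$, then
\[\limsup_{x\to+\infty}\big(\cP[w_1]+\cP[w_2]\big)\ge\ell^2.\]
\end{lem}

\begin{proof}
Let $h_\eps(x)=h(x)+\eps\int_0^xh$. This function need not be admissible, but its derivative is, and $Lh_\eps'=(Lh)'+\eps Lh$ vanishes on $[1,\infty)$. Integrating the second identity in \eqref{r}, we see that $\cP[h_\eps]$ is finite, and that for $x\ge1$ it equals the constant
\[\kappa_\eps=-\int_0^1h_\eps Lh_\eps'.\]
By \eqref{Hh}, $\kappa_\eps\to1$ as $\eps\to0$.

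Fix $0<b<\ell$ and $R>1$. Choose $t>0$ so large that $|w|\le bh(\cdot+t)$ on $(-\infty,R]$. Since $h(x+t)/V(x)\to1$, for all small $\eps>0$ we have
\[\theta:=\sup_{x>-t}\frac{|w(x)|}{h_\eps(x+t)}>b.\]
Since $\int_0^xh\ge cxV(x)$ for large $x$, this supremum is attained at some $x_0>R$. Thus $g=\theta h_\eps(\cdot+t)$ satisfies $|w|\le g$ on $\R$, with equality at $x_0$.

From $w(x)\cdot w(y)\le g(x)g(y)$ we get $\cP_r[w_1]+\cP_r[w_2]\ge\cP_r[g]$ at $x_0$, for every $r$. At the same point $|w'|\ge|g'|$ and $(|w|^2)''\le(g^2)''$, so
\[\tfrac12|w'|^2-w\cdot w''=\tfrac32|w'|^2-\tfrac12(|w|^2)''\ge\tfrac12g'^2-gg''.\]
Since $m\ge0$, we conclude that $\cP[w_1](x_0)+\cP[w_2](x_0)\ge\theta^2\kappa_\eps\ge b^2\kappa_\eps$. Let $\eps\to0$, $R\to\infty$ and $b\to\ell$.
\end{proof}

From here to the end of Section 5, $(u,v)$ is a solution satisfying \eqref{G}. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let
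\[Q=\cP[\chi u]+\cP[\chi v]+\tfrac32u^2v^2.\]

\begin{prop}[Monotonicity formula]\label{mono}
The function $Q$ is nonincreasing on $[3,\infty)$. If $Q(+\infty)>-\infty$, then
\[\cH[u]+\cH[v]=\tfrac12u^2v^2+Q(+\infty)\quad\text{on }\R.\]
\end{prop}

\begin{proof}
For $x\ge3$ we have $L(\chi u)=uv^2-\Theta_u$, where
\[\Theta_u(x)=\int(1-\chi(y))u(y)K(x-y)\,dy.\]
This function is nonincreasing, and by Fubini's theorem it is locally absolutely continuous with $\Theta_u'(x)=-\int((1-\chi)u)(x-r)\,dm(r)$. By \eqref{ham},
\[\cP[\chi u]'=-u(uv^2)'+u\Theta_u'.\]
Add the corresponding identity for $v$, and note that $u(uv^2)'+v(vu^2)'=\frac32(u^2v^2)'$. This gives $Q'=u\Theta_u'+v\Theta_v'\le0$.

For $x\ge3$, the definition of $\cP$ gives $\cP[u](x)=\cP[\chi u](x)+\int_x^\infty u\Theta_u'$. Hence $\cP[u]+\cP[v]+\frac32u^2v^2=Q(+\infty)$ there. By \eqref{ham}, the stated identity holds for $x\ge3$, and then on all of $\R$.
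\end{proof}

\begin{coro}[Upper bound]\label{upper}
We have $u+v\le CW$. If $u+v$ is not $o(W)$, there is a constant $H>0$ such that
\begin{equation}\label{H}
\cH[u]+\cH[v]\ge H\quad\text{on }\R.
\end{equation}
\end{coro}

\begin{proof}
Let $\ell=\limsup_{x\to+\infty}(u^2+v^2)^{1/2}/V$. If $\ell>0$, Lemma \ref{modica} gives $\ell^2\le Q(+\infty)\le Q(3)$. So $\ell$ is finite, and \eqref{H} holds with $H=\ell^2$. The same argument applies at $-\infty$, because $\cH$ commutes with reflection.
\end{proof}

\section{Blow down analysis}

We begin with a linear statement. A set $A$ has \emph{density zero at $+\infty$} if $|A\cap(0,R)|=o(R)$, and similarly at $-\infty$.

\begin{prop}\label{WH}
Let $A\subset\R$ be a Borel set and $\eps>0$. Let $w_1,w_2$ be admissible and not identically zero, with $\ell_i=\limsup_{|x|\to\infty}w_i/W<\infty$ and
\[Lw_1\ge\eps\one_{A^c}w_1,\qquad Lw_2\ge\eps\one_Aw_2.\]
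Then
\begin{equation}\label{prod}
(p_1*w_1)(p_1*w_2)\le C(L,\eps)\,\ell_1\ell_2\quad\text{on }\R,
\end{equation}
and $A$ has density zero at $+\infty$ or at $-\infty$.
\end{prop}

\begin{proof}
By translation it suffices to prove \eqref{prod} at the origin.

\smallskip
\emph{Step 1: factorization.} Let $q_1=\eps\one_{A^c}$ and $q_2=\eps\one_A$. Let $k^i_t\le p_t$ be the density of the measure $\E_0[e^{-\int_0^tq_i(X_\tau)d\tau};X_t\in\cdot\,]$. For large $R$ put
\[\lambda=V(R)^{-2},\qquad f_i=\int_0^\infty e^{-\lambda t}k^i_t\,dt,\qquad \nu_i=q_if_i,\qquad M_i=\int f_i.\]
By It\^o's formula, $(\lambda-L)f_i=\delta_0-\nu_i$ when tested against $C^2_b$ functions. In particular $(\lambda+\psi)\hat f_i=1-\hat\nu_i$ and $\int\nu_i=1-\lambda M_i$. Cross multiplication of the two Fourier identities gives
\begin{equation}\label{omega}
\omega:=f_1-f_1*\nu_2=f_2-f_2*\nu_1,\qquad\int\omega=\lambda M_1M_2.
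\end{equation}
Integrate the first expression over $A^c$ and the second over $A$. We get
\begin{equation}\label{mass}
\lambda M_1M_2+\int_{A^c}f_1*\nu_2+\int_Af_2*\nu_1=\int_{A^c}f_1+\int_Af_2\le\frac2\eps.
\end{equation}
Furthermore $|\omega|\le\one_{A^c}(f_1+f_1*\nu_2)+\one_A(f_2+f_2*\nu_1)$. The right side increases with $R$ and has integral at most $4/\eps$. Hence
\begin{equation}\label{dom}
|\omega|\le\Omega\quad\text{for some }\Omega\in L^1(\R)\text{ independent of }R.
\end{equation}

\emph{Step 2: the product estimate.} By \eqref{FK}, $\int k^i_tw_i$ is nondecreasing in $t$. At $t=1$ it is at least $e^{-\eps}p_1*w_i(0)$. So for $\lambda\le1$,
\[\lambda\int f_iw_i\ge e^{-1-\eps}p_1*w_i(0).\]
Testing the equation for $f_i$ with the cutoff $\zeta_r$ in \eqref{zeta} gives
\begin{equation}\label{tight}
\lambda\int f_i\zeta_r\le CM_iV(r)^{-2}.
\end{equation}
Summing, we get $\lambda\int f_i\varphi_R\le CM_i/V(R)$ for the barrier $\varphi_R$ in \eqref{phi}. For $b_i>\ell_i$ we have $w_i\le C'+b_i(V(R)+\varphi_R)$, with $C'$ independent of $R$. Therefore
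\[p_1*w_i(0)\le Cb_iM_i/V(R)\quad\text{for large }R.\]
Together with \eqref{mass}, this proves \eqref{prod}. Since $p_1*w_i(0)>0$, it also proves
\begin{equation}\label{M}
M_1\asymp M_2\asymp V(R)=\lambda^{-1/2}\quad\text{for large }R.
\end{equation}

\emph{Step 3: compactness.} Consider the probability densities $\pi_i^R(x)=Rf_i(Rx)/M_i$. They are tight, by \eqref{tight} and \eqref{scal}.

The Markov property gives $k^i_{\tau+t}\le p_t*k^i_\tau$, so $f_i\le\int_0^tk^i_\tau\,d\tau+p_t*f_i$. By \eqref{M} with $\lambda$ replaced by $1/t$, the first term has integral at most $C\sqrt t$ for large $t$. Since $f_i$ and $p_t*f_i$ have the same integral, $\|f_i-p_t*f_i\|_1\le C\sqrt t$. Take $t=V(\eta R)^2$ with $\eta\in(0,1)$. By \eqref{scal} and \eqref{heat},
\[\|\pi_i^R(\cdot+y)-\pi_i^R\|_1\le C\eta^{\alpha/2}+C|y|/\eta\quad\text{for }R\ge R(\eta).\]
By the Kolmogorov--Riesz theorem, every sequence $R\to\infty$ has a subsequence along which $\pi_i^R\to\pi_i$ in $L^1$ for $i=1,2$. By \eqref{mass} and \eqref{M},
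\begin{equation}\label{sep}
\int_{A^c/R}\pi_1^R+\int_{A/R}\pi_2^R\to0.
\end{equation}
In particular $\min\{\pi_1,\pi_2\}=0$ a.e.

\smallskip
\emph{Step 4: classification of the limit.} Let $\delta=\lambda M_2=1-\int\nu_2$, and consider the probability measure $\gamma=\delta\sum_{k\ge0}\nu_2^{*k}$. By \eqref{omega},
\[\frac{f_1}{M_1}=\frac{\omega}{\int\omega}*\gamma.\]
By \eqref{dom} and \eqref{M}, $\hat\omega(\xi/R)/\hat\omega(0)\to1$ for every $\xi$. So the images of $\gamma$ under $x\mapsto x/R$ converge weakly to $\pi_1$.

Now $\gamma*\gamma=\delta^2\sum_k(k+1)\nu_2^{*k}$. Fix $N>1$. In $\gamma*\gamma$, the terms with $\delta(k+1)>N$ have total mass at most
\[N^{-1}\sum_k\delta^3(k+1)^2(1-\delta)^k\le2/N.\]
In $\gamma$, the terms with $\delta(k+1)<1/N$ have total mass at most $1/N$. Passing to the limit, we obtain
\[\int\phi\,(\pi_1*\pi_1)\le N\int\phi\,\pi_1+\frac2N,\qquad
\int\phi\,\pi_1\le N\int\phi\,(\pi_1*\pi_1)+\frac1N\]
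for all continuous, and hence all Borel, $\phi$ with $0\le\phi\le1$. Thus $\pi_1$ and $\pi_1*\pi_1$ have the same null sets.

It follows that $S=\{\pi_1>0\}$ agrees a.e.\ with the nonempty open set $O=\{\one_S*\one_S>0\}$. Consequently $O=\{\one_O*\one_O>0\}=O+O$.

An additive semigroup that contains an interval of positive numbers contains all large numbers. So if $O$ has elements of both signs, then $O=\R$. If $O\subset(0,\infty)$, then $\inf O=2\inf O=0$. Any interval in $O$ can then be translated within $O$ by arbitrarily small positive steps, and $O=(0,\infty)$. The case $O\subset(-\infty,0)$ is symmetric.

The same argument applies to $\pi_2$. Since the two positivity sets are disjoint, they are the two half lines. By \eqref{sep}, every limit point of
\[R^{-1}\big(|A\cap(-R,0)|,\ |A\cap(0,R)|\big)\]
as $R\to\infty$ is $(0,1)$ or $(1,0)$. By continuity in $R$, only one of them occurs.
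\end{proof}

\begin{coro}\label{blow}
The inequality \eqref{H} holds with some $H>0$, and
\begin{equation}\label{uv}
v\,(p_1*u)\le C(1+v),\qquad u\,(p_1*v)\le C(1+u)\quad\text{on }\R.
\end{equation}
Each of $u$ and $v$ is $o(W)$ at one of the two ends of $\R$.
\end{coro}

\begin{proof}
Fix $0<c<u(0)$ and let $A=\{u>c\}$. Take a convex $C^2$ function $\Gamma$ on $[0,\infty)$ which vanishes exactly on $[0,c]$ and has slope one near infinity. Then $L\Gamma(u)\ge0$, and $\Gamma(u)=0$ on $A^c$. So Proposition \ref{WH} applies to $w_1=\Gamma(u)$ and $w_2=v$, with $\eps=c^2$.

Estimate \eqref{prod} gives the first inequality in \eqref{uv}. It also gives $\ell_1\ell_2>0$, so Corollary \ref{upper} yields \eqref{H}.

Suppose that $A$ has density zero at $+\infty$; the other case is symmetric. Let $t=V(\eta R)^2$ with $\eta\in(0,1)$. By \eqref{heat}, \eqref{phi1} and \eqref{phi2},
\begin{align*}
u(R)\le p_t*u(R)&\le c+CV(R)\frac{|A\cap(0,2R)|}{\eta R}+C\,p_t*\varphi_R(0)\\
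&\le\big(o(1)+C\eta^\alpha\big)V(R).
\end{align*}
Since $\eta$ is arbitrary, $u=o(W)$ at $+\infty$. Finally, exchange $u$ and $v$.
\end{proof}

\section{Growth bound and asymptotics at infinity}

After a reflection we may assume that $v=o(W)$ at $+\infty$. The blow down does not detect short intervals on which $v$ is larger than $u$. We exclude them by means of \eqref{H}.

Let $I_R=[R/2,3R/2]$ and $B_R=\delta V(R)\varphi_R(\cdot-R)$. By \eqref{phi1} and \eqref{phi2}, we can fix $\delta>0$ such that for all $R\ge1$
\begin{equation}\label{B}
\begin{gathered}
B_R\ge0,\qquad B_R(R)=0,\qquad |LB_R|\le H/4,\\
B_R\ge cV(R)\big(V(R)+W\big)\quad\text{outside }I_R.
\end{gathered}
\end{equation}

\begin{lem}\label{zero}
We have $v(x)\to0$ as $x\to+\infty$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$ and let $E=\{v\ge\eps\}$. By \eqref{uv} and Lemma \ref{harnack},
\[\sup_{|z|\le1}u(x+z)+\int_{|z|>1}u(x+z)K(z)\,dz\le C_\eps\quad\text{for }x\in E.\]
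Choose $\eta>0$ with $5\eta C_\eps\le\min\{1,H/2\}$, and then $\Lambda\ge\eps^{-2}$ with $2\Lambda\eta^2\eps^2\ge H$. Let $N=\eps+\max_{I_R}v$, which is $o(V(R))$, and set
\[Z=\Lambda\Phi_N(v)+\min\{\Phi_\eta(u),1\}.\]
If $x\in E\cap I_R$, then $\Phi_\eta(u)\le1$ on $[x-1,x+1]$. So $Z$ is $C^2$ near $x$, and
\[LZ(x)\ge\Lambda L\Phi_N(v)(x)+L\Phi_\eta(u)(x)-H/2.\]
By convexity, $L\Phi_N(v)\ge2u^2v^2$ and $L\Phi_\eta(u)\ge0$ at $x$. If $u(x)>\eta$, this gives $LZ(x)\ge H/2$. If $u(x)\le\eta$, the same bound follows from Lemma \ref{chain} and \eqref{H}.

For large $R$, the function $Z-B_R$ is negative outside $I_R$, because $Z\le C\Lambda NW+1$. It is positive at $R$. So it has a global maximum in $I_R$, and the maximum point cannot lie in $E$. Hence $\Lambda v(R)^2\le Z(R)\le\Lambda\eps^2+1$, which gives $v(R)\le2\eps$.
\end{proof}

\begin{prop}[Lower bound]\label{lower}
Near $+\infty$ we have $u\ge cW$ and $v\le CW^{-3}$. Near $-\infty$ we have $v\ge cW$ and $u\le CW^{-3}$.
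\end{prop}

\begin{proof}
We claim that there is $c_1>0$ such that, for large $R$,
\begin{equation}\label{claim}
v\le\eps\le1\text{ on }I_R,\quad 1\le M\le c_1\min\{\eps^{-1},V(R)\}\quad\Longrightarrow\quad u(R)\ge M/2.
\end{equation}
Consider
\[Y=5Mu-\Phi_M(u)-\Phi_1(v)+B_R.\]
The function $5Mt-\Phi_M(t)$ is nonnegative and nondecreasing, and equals $4M^2$ at $t=M$. Hence $Y\ge3M^2$ on $I_R\cap\{u\ge M\}$. By \eqref{B}, the same holds outside $I_R$ if $c_1$ is small and $R$ is large. On $I_R\cap\{u\le M\}$, Lemma \ref{chain} and \eqref{H} give, for small $c_1$,
\[LY\le5M^2\eps^2-H+H/4<0.\]
So $Y$ has no global minimum in this set, and $Y\ge3M^2$ everywhere. Evaluating at $R$ proves \eqref{claim}.

By Lemma \ref{zero} we may take $M=1$, so $u\ge1/2$ near $+\infty$. Lemma \ref{decay} then gives $v\le C/W$. Now \eqref{claim} gives $u\ge cW$, and Lemma \ref{decay} gives $v\le CW^{-3}$. By Corollary \ref{blow}, $u$ must be $o(W)$ at $-\infty$. The same proof then applies at that end.
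\end{proof}

\begin{prop}\label{limit}
The limits of $u(x)/V(x)$ and $v(-x)/V(x)$ as $x\to+\infty$ exist in $(0,\infty)$.
\end{prop}

\begin{proof}
Let $a_*$ and $a^*$ be the lower and upper limits of $u/V$. We know that $0<a_*\le a^*<\infty$. For large $N$, the functions $Nh\pm\chi u$ are nonnegative. Since $Lh=0$ on the support of $\chi u$, \eqref{ham} and \eqref{Hh} give, for $x\ge3$,
\[\cP[Nh\pm\chi u]=N^2+\cP[\chi u]\pm N\beta,\qquad \beta(x)=\int_0^xh'L(\chi u)-h(x)L(\chi u)(x).\]
By Proposition \ref{lower} and \eqref{Vpsi}, $|L(\chi u)|\le uv^2+\Theta_u\le Ch^{-2}$ on $[3,\infty)$. So $\beta$ has a finite limit $\beta_\infty$. Lemma \ref{modica}, applied to $(Nh\pm\chi u,\chi v)$, gives
\[(N+a^*)^2\le N^2+Q(3)+N\beta_\infty,\qquad (N-a_*)^2\le N^2+Q(3)-N\beta_\infty.\]
Adding these, we get $N(a^*-a_*)\le Q(3)$. Let $N\to\infty$. The proof for $v$ is the same.
\end{proof}

\section{Sliding argument}

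A \emph{profile with amplitudes} $(a,b)\in(0,\infty)^2$ is a pair of positive functions, tame in the sense of the appendix, which solves \eqref{sys} in distributions and satisfies
\[u(x)/V(x)\to a,\qquad v(-x)/V(x)\to b\qquad\text{as }x\to+\infty.\]
We have shown that every solution satisfying \eqref{G} is a profile, up to reflection. By Lemma \ref{decay}, every profile satisfies
\begin{equation}\label{dec}
v\le CW^{-3}\ \text{ on }[0,\infty),\qquad u\le CW^{-3}\ \text{ on }(-\infty,0].
\end{equation}
The following maximum principle lets us slide without any finer expansion at infinity.

\begin{lem}\label{ext}
Let $(u,v)$ be a profile and $\Lambda>0$. There is $R\ge1$ with the following property. Suppose that $w,z$ are tame, $w^++z^+=o(W)$, and
\begin{equation}\label{coop}
\begin{aligned}
Lw&\ge v^2w-\Lambda W^{-2}z^+&&\text{on }\{w>0\},\\
Lz&\ge u^2z-\Lambda W^{-2}w^+&&\text{on }\{z>0\}.
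\end{aligned}
\end{equation}
Then
\[\max\{w,z\}\le(1+\Lambda\log W)\max_{[-R,R]}\max\{w^+,z^+\}\quad\text{on }\R.\]
\end{lem}

\begin{proof}
For $\eps\in(0,1]$ let $g=1+\eps h+\Lambda\log(1+h)$ and $\check g(x)=g(-x)$. On $[1,\infty)$ we have $\check g=1$, and $Lg\le-\Lambda W^{-2}$ by \eqref{log}. On $(-\infty,0]$, both $Lg$ and $W^{-2}\check g$ are bounded above, while $v^2g\ge cW^2$. Hence there is $R$, independent of $\eps$, such that
\[Lg<v^2g-\Lambda W^{-2}\check g,\qquad L\check g<u^2\check g-\Lambda W^{-2}g\qquad\text{for }|x|\ge R.\]

By Lemma \ref{decay}, $w^+\to0$ at $-\infty$ and $z^+\to0$ at $+\infty$. So $\theta=\sup\max\{w^+/g,z^+/\check g\}$ is attained. Suppose that $\theta>0$ and that it is attained at a point with $|x|\ge R$, say by $w$. At that point,
\[Lw\le\theta Lg<v^2w-\Lambda W^{-2}\theta\check g\le v^2w-\Lambda W^{-2}z^+.\]
This contradicts \eqref{coop}. Thus $\theta\le\max_{[-R,R]}\max\{w^+,z^+\}$, and we let $\eps\to0$.
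\end{proof}

\begin{thm}\label{slide}
Let $(u,v)$ and $(\bar u,\bar v)$ be profiles whose amplitudes satisfy $\bar a\ge a$ and $\bar b\le b$. Then they are translates of each other. Moreover $u$ is nondecreasing and $v$ is nonincreasing. If $u,v\in C^1$, then
\begin{equation}\label{grad}
|u'|+|v'|\le C(1+\log W).
\end{equation}
\end{thm}

\begin{proof}
Write $\bar u^t=\bar u(\cdot+t)$ and $\bar v^t=\bar v(\cdot+t)$. The differences $w=u-\bar u^t$ and $z=\bar v^t-v$ satisfy
\begin{equation}\label{diff}
Lw=v^2w-\bar u^t(\bar v^t+v)z,\qquad Lz=u^2z-\bar v^t(u+\bar u^t)w.
\end{equation}
Fix $t_*\le-1$ with $\bar u(t_*)<u(0)$. By \eqref{dec} there is $\Lambda$ such that $2u(\bar v^t+v)\le\Lambda W^{-2}$ for all $t\ge t_*$. Since $\bar u^t<u$ wherever $w>0$, the inequalities \eqref{coop} hold for these $t$. The assumption on the amplitudes gives $w^++z^+=o(W)$. Let $R$ be given by Lemma \ref{ext}.

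For large $t$ we have $w,z<0$ on $[-R,R]$. Let $t_0$ be the least number such that $w,z\le0$ on $[-R,R]$ for all $t\ge t_0$. Then $t_0>t_*$. By Lemma \ref{ext}, $w,z\le0$ on $\R$ for all $t\ge t_0$.

At $t=t_0$, one of $w,z$ vanishes somewhere in $[-R,R]$. By \eqref{diff}, $L(-w)\le v^2(-w)$ and $L(-z)\le u^2(-z)$. So that function vanishes identically, by the strong maximum principle, and \eqref{diff} shows that the other does too. Thus $(u,v)=(\bar u^{t_0},\bar v^{t_0})$. The ordering for $t\ge t_0$ now gives the monotonicity.

To prove \eqref{grad}, take $(\bar u,\bar v)=(u,v)$ and $t\in[-1,0)$. Apply Lemma \ref{ext} to $(w,z)/|t|$ and let $t\to0$.
\end{proof}

\section{Existence and Proof of Theorem \ref{main}}

\begin{prop}\label{exist}
For every $a>0$ there is a profile with amplitudes $(a,a)$ and $v(x)=u(-x)$.
\end{prop}

\begin{proof}
\emph{Step 1: a truncated problem.} Fix $N\ge1$. Let $\chi_N$ be continuous and nonincreasing, equal to $1$ on $(-\infty,N]$ and to $0$ on $[N+1,\infty)$. Put $\underline w=ah(\cdot-N-1)$. Choose $N'\ge1$ such that $\underline w(-x)\ge1$ for $x\le1-N'$, and put $\overline w=ah(\cdot+N')+a\sup Lh$. Let $\mathcal C$ be the set of functions $w$ with $\underline w\le w\le\overline w$ and
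\begin{equation}\label{mod}
0\le w(x)-w(y)\le aV(x-y)\quad\text{for }x>y.
\end{equation}
It is nonempty, convex and compact for locally uniform convergence.

Given $w\in\mathcal C$, the potential $q(x)=\chi_N(x)w(-x)^2$ is nonincreasing. We have $L\underline w\ge0=q\underline w$ and $L\overline w\le q\overline w$. By \eqref{FK},
\[z(x)=\lim_{t\to\infty}\E_x\Big[e^{-\int_0^tq(X_\tau)d\tau}\,\underline w(X_t)\Big]\]
is an increasing limit, and $\underline w\le z\le\overline w$. The function $z$ is positive and nondecreasing.

For $x>y$, let $\tau_y$ be the entrance time of $(-\infty,y]$. Since $\underline w\le aV(\cdot-y)+C$, the strong Markov property and \eqref{inv} bound the last expectation by
\[z(y)+aV(x-y)+C\,\PP_x(\tau_y>t).\]
Letting $t\to\infty$, we see that $z\in\mathcal C$.

The function $z$ is invariant under the Feynman--Kac semigroup, so $Lz=qz$. It is the only solution in $\mathcal C$. Indeed, the difference of two solutions is bounded, and $\int_0^\infty q(X_\tau)\,d\tau=\infty$ almost surely. By compactness, the map $w\mapsto z$ is therefore continuous. The Schauder--Tychonoff theorem gives $u_N\in\mathcal C$ such that
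\[Lu_N=\chi_Nu_Nv_N^2,\qquad v_N(x)=u_N(-x).\]

\emph{Step 2: the limit $N\to\infty$.} Test the equation with a fixed smooth bump translated to $[x,x+1]$, where $x\le0$. By \eqref{mod}, we get $u_N(x)v_N(x+1)^2\le C$, uniformly in $N$. Also $v_N(x)\le v_N(x+1)+aV(1)$. Taking $x=0$ gives $u_N(0)\le C$. It follows that $u_Nv_N^2\le C$ on $(-\infty,0]$, or equivalently
\begin{equation}\label{reac}
u_N^2v_N\le C\quad\text{on }[0,\infty).
\end{equation}
A subsequence converges locally uniformly to a nonnegative tame pair $(u,v)$ solving the equations, where $v(x)=u(-x)$ and $u$ satisfies \eqref{mod}.

We have $v(+\infty)=0$. Otherwise $Lu\ge c>0$, and so $p_t*u(0)\ge ct$. But \eqref{phi1} with $V(R)^2=t$ gives $p_t*W(0)\le C\sqrt t$ for $t\ge1$.

\smallskip
\emph{Step 3: the amplitude.} For $b\in(a/2,a)$ let
\[g=bh-\tfrac a4\log(1+h)-ah(1).\]
Then $g\le0$ on $(-\infty,1]$. By \eqref{log}, there is $\delta>0$ such that $Lg\ge2\delta(1+g)^{-2}$ on $\{g>0\}$. By \eqref{reac},
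\[u_Nv_N^2(1+u_N)^2\le Cv_N^{1/2}\quad\text{on }[0,\infty).\]
Since $v(+\infty)=0$ and $v_N$ is nonincreasing, there is $x_1>0$ such that $Lu_N\le\delta(1+u_N)^{-2}$ on $[x_1,\infty)$ for all large $N$ in the subsequence.

We have $g(\cdot-t)<u_N$ for $t=N+1$. Decrease $t$ to $x_1$. Since $b<a$, contact cannot occur at infinity. At a first contact point we would have $x>x_1$, $g(x-t)=u_N(x)>0$ and $Lu_N(x)\ge Lg(x-t)$, which is impossible. Hence $u\ge g(\cdot-x_1)$, and $\liminf_{x\to+\infty}u/V\ge b$.

Letting $b\to a$ and using \eqref{mod}, we get $u/V\to a$. Finally, $u>0$ by the strong maximum principle.
\end{proof}

\begin{lem}\label{reg}
The profile in Proposition \ref{exist} is of class $C^2$.
\end{lem}

\begin{proof}
Let $J=K\one_{|z|>1}$, and let $L_0$ be the operator with diffusion coefficient $\sigma$ and kernel $K-J$. The resolvent density $G$ of $1-L_0$ has moments of all orders, and
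\begin{equation}\label{res}
u=G*\big(J*u+(1-\|J\|_1)u-uv^2\big).
\end{equation}
The heat kernel of $L_0$ is unimodal, and by \eqref{K2} it is bounded by $C(1+t^{-1/\alpha})$. Integrating in $t$ gives $\|G(\cdot+y)-G\|_1\le C|y|^{2\gamma}$ for some $\gamma\in(0,1/2)$. By the Cauchy--Schwarz inequality, for every $k$,
\[\int|G(x+y)-G(x)|(1+|x|)^k\,dx\le C_k|y|^\gamma\quad\text{for }|y|\le1.\]

Let $\mathcal A^\theta$ be the algebra of functions whose $C^\theta([x,x+1])$ norms grow at most polynomially in $x$. Finite differences satisfy $\Delta_y^{j+1}(G*f)=\Delta_yG*\Delta_y^jf$. So convolution with $G$ maps $\mathcal A^\theta$ into $\mathcal A^{\theta'}$ for every $\theta'<\theta+\gamma$.

By \eqref{mod} and \eqref{scal}, $u$ is uniformly H\"older continuous with exponent $\alpha/2$ on unit intervals. The derivative $J'$ is a measure with finite first moment. Hence $J*u\in\mathcal A^{1+\alpha/2}$. Iterating \eqref{res} gives $u,v\in\mathcal A^1$.

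Now \eqref{grad} applies. So $(J*u)''=J'*u'$ is continuous and has polynomial growth, that is, $J*u\in\mathcal A^2$. Further iteration of \eqref{res} gives $u,v\in\mathcal A^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $(u_a,v_a)$ be given by Proposition \ref{exist} and Lemma \ref{reg}. The decay is \eqref{dec}. By Theorem \ref{slide}, $u_a'\ge0\ge v_a'$, and these derivatives are tame and $o(W)$. They solve the linearized system. In particular $Lu_a'\le v_a^2u_a'$, so $u_a'>0$ by the strong maximum principle.

\smallskip
(ii) By Section 5, after a reflection $(u,v)$ is a profile, with amplitudes $(a,b)$, say. The pair $(v(-\cdot),u(-\cdot))$ is a profile with amplitudes $(b,a)$. Theorem \ref{slide} applies to these two profiles in one order or the other, so $a=b$. By the same theorem, $(u,v)$ is a translate of $(u_a,v_a)$. The translation is unique because $u_a'>0$. Reflecting $(u_a,v_a)$ only exchanges its components.

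\smallskip
(iii) Write $(u,v)=(u_a,v_a)$. Choose $\Lambda$ with $2uv\le\Lambda W^{-2}$, and let $R$ be given by Lemma \ref{ext}. Given a solution $(\phi_1,\phi_2)$ which is $o(W)$, put
\[t=\max_{[-R,R]}\max\{\phi_1/u',\phi_2/v'\},\qquad w=\phi_1-tu',\qquad z=tv'-\phi_2.\]
Then $Lw=v^2w-2uvz$ and $Lz=u^2z-2uvw$. On $[-R,R]$ we have $w,z\le0$, and one of them vanishes somewhere. By Lemma \ref{ext}, $w,z\le0$ on $\R$. As in Theorem \ref{slide}, the strong maximum principle gives $w\equiv z\equiv0$.

It remains to check that $(u',v')$ is itself of class $C^2$. By Lemma \ref{decay} and \eqref{grad}, $|v'|\le CW^{-3}$ on $[0,\infty)$ and $|u'|\le CW^{-3}$ on $(-\infty,0]$. Let $(w,z)$ be a difference quotient of $\pm(u',-v')$, with step at most one. Its equations are those displayed above, with additional source terms bounded by
\[CW^{-2}(1+\log W)^2\le CW^{-3/2}.\]
As in Lemma \ref{chain}, concavity gives $-L(1+h)^{1/2}\ge c(1+h)^{-3/2}$ on $[1,\infty)$, because the remainder of $-t^{1/2}$ at $t_0$ is at least $ct_0^{-3/2}\min\{|t-t_0|^2,t_0|t-t_0|\}$. We can therefore repeat the proof of Lemma \ref{ext} with $g=1+\eps h+C_1((1+h)^{1/2}-1)$, where $C_1$ and then $R$ are large enough to absorb the source terms when $\theta\ge1$. Since $u,v\in C^2$, this yields $|u''|+|v''|\le CW^{1/2}$. Hence $J*u\in\mathcal A^3$, and iteration of \eqref{res} gives $u,v\in C^3$.
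\end{proof}

\appendix
\section{Basic facts about the operator $L$}

Let $X$ be the L\'evy process generated by $L$, and let $\PP_x$, $\E_x$ refer to the starting point $x$. Being symmetric and nonconstant, $X$ oscillates and spends infinite time in every half line. By \eqref{K2}, it has bounded continuous densities $p_t$. By \eqref{K1}, each $p_t$ is even and nonincreasing on $(0,\infty)$ \cite{Wa}. It is positive, since a nondegenerate infinitely divisible law has unbounded support.

Let $V$ be the renewal function of the ladder height process of $X$, which is defined up to a constant factor. We quote the following facts from \cite[Section 2.2]{BGR}. Identity \eqref{inv} is due to Silverstein \cite{Si}; see also \cite{CD}.

\begin{lem}
The function $V$ is continuous and subadditive, vanishes on $(-\infty,0]$, and increases strictly to infinity on $[0,\infty)$. If $\tau$ is the exit time from $(0,\infty)$, then
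\begin{equation}\label{inv}
\E_x[V(X_t);t<\tau]=V(x)\quad\text{for }x,t>0.
\end{equation}
For all $r>0$,
\begin{equation}\label{Vpsi}
V(r)^{-2}\asymp\psi(1/r)\asymp\frac{\sigma}{r^2}+\int\min\Big\{1,\frac{z^2}{r^2}\Big\}K(z)\,dz.
\end{equation}
\end{lem}

By \eqref{K2} and \eqref{Vpsi},
\begin{equation}\label{scal}
V(\eta r)\le C\eta^{\alpha/2}V(r)\quad\text{for }0<\eta\le1.
\end{equation}
Fourier inversion and unimodality give
\begin{equation}\label{heat}
p_t\le C/r,\qquad\|p_t(\cdot+y)-p_t\|_1\le C|y|/r\qquad\text{for }t=V(r)^2.
\end{equation}

Next we construct a barrier. Fix a smooth $\zeta$ with values in $[0,1]$, equal to $0$ for $|x|\le1/4$ and to $1$ for $|x|\ge1/2$. By \eqref{Vpsi}, the function $\zeta_r=\zeta(\cdot/r)$ satisfies
\begin{equation}\label{zeta}
|L\zeta_r|\le CV(r)^{-2}.
\end{equation}
Given $R>0$, define $r_j$ by $V(r_j)=2^jV(R)$, and set
\begin{equation}\label{phi}
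\varphi_R=V(R)\sum_{j\ge0}2^{j+1}\zeta_{r_j}.
\end{equation}
This function is smooth, and $0\le\varphi_R(x)\le4V(4|x|)$. By \eqref{zeta},
\begin{equation}\label{phi1}
|L\varphi_R|\le C/V(R),\qquad p_t*\varphi_R(0)\le Ct/V(R).
\end{equation}
For $|x|\ge R/2$ we have $\varphi_R(x)\ge V(2|x|)$. Hence
\begin{equation}\label{phi2}
V(R)+W(x_0+x)\le C\varphi_R(x)\quad\text{if }R\ge1,\ |x_0|\le R,\ |x|\ge R/2.
\end{equation}
By \eqref{Vpsi}, $\int_{|z|>1}WK<\infty$. By \eqref{zeta} and Dynkin's formula, $\PP_0(\sup_{\tau\le t}|X_\tau|>r)\le CtV(r)^{-2}$. So $\sup_{\tau\le t}W(X_\tau)$ is integrable.

We call $w$ \emph{tame} if it is continuous, $|w|\le CW$, and the distribution $Lw$ is a continuous function. Every $C^2$ function with $|w|\le CW$ is tame. By mollification and It\^o's formula, the identity $Lw=g$ with $g$ continuous is equivalent to $w(X_t)-\int_0^tg(X_\tau)\,d\tau$ being a local martingale under every $\PP_x$. This has three standard consequences for tame functions.

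First, $Lw\le0$ at a global maximum of $w$. Second, if $q\ge0$ is locally bounded and $Lw\ge qw$, then
\begin{equation}\label{FK}
t\mapsto\E_x\Big[e^{-\int_0^tq(X_\tau)d\tau}w(X_t)\Big]\quad\text{is nondecreasing on }[0,\infty).
\end{equation}
Third, if $w\ge0$ and $Lw\le qw$, then either $w>0$ or $w\equiv0$. This strong maximum principle follows from \eqref{FK} applied to $-w$, since $p_t>0$.

\begin{lem}\label{h}
Let $\rho$ be a smooth probability density, supported in $[0,1]$ and positive on $(0,1)$, and let $h=\rho*V$. Then $V(\cdot-1)\le h\le V$, and all derivatives of $h$ are bounded. The function $Lh$ is bounded and nonnegative, and vanishes on $[1,\infty)$. Moreover $\int_0^1h'Lh>0$.
\end{lem}

We normalize $V$ so that $\int_0^1h'Lh=1$.

\begin{proof}
The bounds follow from the monotonicity and subadditivity of $V$. By \eqref{inv}, $V\le p_t*V$, so $Lh\ge0$. Also $V(X)$, stopped on leaving $(0,\infty)$, is a martingale. Hence so is $h(X)$, stopped on leaving $(1,\infty)$, and $Lh=0$ there. Finally, $h'>0$ on $(0,\infty)$, and $Lh\not\equiv0$ on $(0,1)$. Indeed, $Lh(0)>0$ if $K\not\equiv0$, and $Lh=\sigma h''$ otherwise.
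\end{proof}

\begin{lem}\label{harnack}
If $w\ge0$ is tame and $Lw\ge0$, then
\[\sup_{|z|\le1}w(x+z)+\int_{|z|>1}w(x+z)K(z)\,dz\le C\,p_1*w(x).\]
\end{lem}

\begin{proof}
For $y\ge2$, unimodality gives $p_1(y)\ge p_{1/2}(y-1)\int_1^2p_{1/2}$. By symmetry and positivity, $p_{1/2}(\cdot+z)\le Cp_1$ for $|z|\le1$. Since $w\le p_{1/2}*w$, this bounds the first term.

For the second term, let $X^0$ be $X$ with its jumps larger than $1/2$ removed. Consider the paths with exactly one such jump before time one. They give
\[p_1(y)\ge cK(y)\,\PP_0(0\le X^0_1<1/2)\ge c'K(y)\quad\text{for }y>1.\qedhere\]
\end{proof}

The last lemma is the analogue of the decay lemma used in \cite{TVZ,WW}.

\begin{lem}\label{decay}
Let $|x_0|=R\ge1$, and let $q,C_0>0$ be constants. Suppose that $w\le C_0W$ is tame and
\[Lw\ge qw-C_0/V(R)\quad\text{on }\{w>0\}\cap\{|x-x_0|\le R/2\}.\]
Then $w(x_0)\le CC_0/(qV(R))$.
\end{lem}

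\begin{proof}
Assume that $w(x_0)>0$. By \eqref{phi2}, the function $w-CC_0\varphi_R(\cdot-x_0)$ is nonpositive for $|x-x_0|\ge R/2$. So it has a global maximum at some $x_1$ with $|x_1-x_0|<R/2$, and $w(x_1)\ge w(x_0)$. By \eqref{phi1},
\[qw(x_0)\le Lw(x_1)+C_0/V(R)\le CC_0/V(R).\qedhere\]
\end{proof}

\end{document}
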